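\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newcommand{\np}{\medskip\noindent}
\newcommand{\bpoint}[1]{\par\vspace{3mm}\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\newcommand{\tpoint}[1]{\par\vspace{3mm}\refstepcounter{equation}\noindent{\em #1} (\theequation) --- }
\newcommand{\bpf}{\par\medskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\par\medskip}
\renewcommand{\labelenumi}{({\em \alph{enumi}})}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Csh}{\mathcal{C}}
\newcommand{\Nsh}{\mathcal{N}}
\newcommand{\Ssh}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
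\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vep}{\varepsilon}
\newcommand{\quot}{/\!\!/}

\begin{document}
\pagestyle{plain}
\title{Cup Products of Line Bundles on Flag Varieties via Closed Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/B$ be the flag variety of a semisimple group. By a theorem of Dimitrov and Roth, a cup product of
cohomology groups of line bundles on $X$ is nonzero exactly when the inversion sets attached to the factors
partition the one attached to the target. Their proof, and the later proof of Tsanov, both depend on the
Kumar--Mathieu theorem (the PRV conjecture). We give a short proof which uses neither that theorem nor Schubert
varieties: the required invariant tensor is the quotient of two invariant polynomials of consecutive degrees.
We also recover the description of cohomological components as generalized PRV components of stable multiplicity
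one, when some weight is strictly dominant and in types $A$, $B$, and $C$, and we show that this description
fails in type $D_n$ for $n\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\bpoint{Main problems}
Let $G$ be a connected semisimple group over an algebraically closed field $\KK$ of characteristic zero, with
Borel subgroup $B$ and maximal torus $T\subseteq B$, and put $X=G/B$. For a weight $\lambda$ let
$L_\lambda=G\times_B\KK_{-\lambda}$. Given $\lambda=\lambda_1+\cdots+\lambda_k$ and $d=d_1+\cdots+d_k$, consider
\begin{equation}\label{eq:cup}
H^{d_1}(X,L_{\lambda_1})\otimes\cdots\otimes H^{d_k}(X,L_{\lambda_k})
\stackrel{\cup}{\longrightarrow} H^{d}(X,L_\lambda),
\end{equation}
and suppose that neither the source nor the target vanishes. The Borel--Weil--Bott theorem then supplies unique
elements $w_1,\ldots,w_k,w$ of the Weyl group $\W$, of lengths $d_1,\ldots,d_k,d$, for which
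$\mu_i=w_i(\lambda_i+\rho)-\rho$ and $\mu=w(\lambda+\rho)-\rho$ are dominant. It identifies \eqref{eq:cup} with a
$G$-homomorphism $V_{\mu_1}^*\otimes\cdots\otimes V_{\mu_k}^*\to V_\mu^*$, where $V_\mu$ is irreducible of highest
weight $\mu$. Such a map is onto as soon as it is nonzero. If this happens for some choice of the $\lambda_i$
leading to the given $\mu_1,\ldots,\mu_k,\mu$, then $V_\mu$ is called a {\em cohomological component} of
$V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}$. Dimitrov and Roth \cite{DR1} posed two problems.

\np
{\bf Problem I.} Decide whether \eqref{eq:cup} is surjective.

\np
{\bf Problem II.} Describe the cohomological components of a tensor product.

\bpoint{Solution of Problem I}
Write $\Phi_w=\Delta^+\cap w^{-1}\Delta^-$ for the inversion set of $w$. Our purpose is to give a simple proof of
the main theorem of \cite{DR1}.

\np
{\em Theorem I} (Dimitrov--Roth) --- For every $G$ and $k$, and with the assumptions above, \eqref{eq:cup} is
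surjective if and only if
\begin{equation}\label{eq:partition}
\Phi_w=\bigsqcup_{i=1}^k\Phi_{w_i}.
\end{equation}

\np
The original proof is an induction along a tower of Bott--Samelson type varieties over a power of $X$. It also
uses Schubert calculus, a trace map, and the PRV conjecture, proved by Kumar \cite{Ku} and Mathieu \cite{Ma}.
The simplest earlier proof known to us is that of Tsanov \cite[Theorems 2.2 and 3.6]{Ts}, for $k=2$. He multiplies
Kostant's cocycles, which makes the necessity of \eqref{eq:partition} evident and reduces its sufficiency to the
following assertion: a certain tensor product of extremal weight vectors has a nonzero $V_\mu$-isotypic
component. This assertion is the real content of the theorem, and Tsanov obtains it by quoting Kumar and Mathieu.

\np
We keep this reduction, which we prove in full, and we establish the assertion directly in
\S\ref{sec:invariants}. In symmetric form one has a tensor $v=v_1\otimes\cdots\otimes v_r$ of weight zero and
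wants an invariant {\em linear} form which is nonzero on it. The argument has three steps.
\begin{itemize}
\item[1.] The scalar multiples of $v$ lie on distinct closed orbits. Hence there are homogeneous invariant
polynomials $f$ and $f'$, of consecutive degrees $m$ and $m+1$, equal to $1$ at $v$.
\item[2.] Pull polynomials back to $G^r$ by $(g_i)\mapsto g_1v_1\otimes\cdots\otimes g_rv_r$. A tangent space
computation using \eqref{eq:partition} shows that there is then at most one invariant of each degree, up to
scalar.
\item[3.] Consequently $(f'/f)^m=f$ on the smooth variety $G^r$. So $f'/f$ is regular, and it is the linear form
we want.
\end{itemize}
Apart from the Borel--Weil--Bott theorem, which is needed to state Theorem I, the proof uses only textbook facts.
It is complete at the end of \S\ref{sec:thmI}.

\bpoint{Results on Problem II}
Following \cite{DR1}, $V_\mu$ is a {\em generalized PRV component} of $V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}$
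if $\mu\in\W\mu_1+\cdots+\W\mu_k$. It has {\em stable multiplicity one} if $V_{m\mu}$ occurs exactly once in
$V_{m\mu_1}\otimes\cdots\otimes V_{m\mu_k}$ for every large $m$. The lemmas of \S\ref{sec:invariants} also lead to
the following.

\np
{\em Theorem II} ---
\begin{enumerate}
\item Cohomological components are generalized PRV components and have stable multiplicity one.
\item The converse holds in each of the following cases:
\begin{itemize}
\item[({\em i})] one of the weights $\mu_1,\ldots,\mu_k,\mu$ is strictly dominant;
\item[({\em ii})] every simple factor of $G$ has type $A$, $B$, or $C$.
\end{itemize}
\item The converse fails in type $D_n$ for every $n\geq5$. In type $D_5$, with Bourbaki's numbering, a
counterexample is
$$V_{\omega_2+\omega_3+\omega_5}\subset V_{2\omega_1+2\omega_5}\otimes V_{3\omega_4}.$$
\end{enumerate}

\np
Parts ({\em a}) and ({\em b}) are \cite[Theorem II]{DR1}, except that case ({\em ii}) is asserted there for all
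classical types. Part ({\em c}) shows that the statement is false in that generality; see \S\ref{sec:comments}.
Outside case ({\em i}), we do not decide the converse for $D_4$ or for the exceptional types.

\section{Notation and background results}

\bpoint{Notation and conventions}\label{sec:notation}
Passing to a finite cover changes neither $X$ nor the cup product, so we take $G$ simply connected. The unipotent
radicals of $B$ and of the opposite Borel subgroup are $U$ and $U^-$, with Lie algebras $\fn$ and $\fn^-$.
We write $\Delta=\Delta^+\sqcup\Delta^-$ for the roots, $\fg^\alpha$ for the root spaces, $2\rho$ for the sum of
the positive roots, $w_0$ for the longest element of $\W$, and $\kappa$ for a $\W$-invariant inner product on the
real span of the weights. We use the following standard facts.
\begin{enumerate}
\item (Peter--Weyl.) $\KK[G]=\bigoplus_\eta V_\eta^*\otimes V_\eta$, summed over the dominant weights, where
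$\xi\otimes x$ is the function $g\mapsto\xi(gx)$. Left translation acts on $\xi$ and right translation on $x$.
\item On an affine variety, all orbits of a unipotent group are closed \cite[Theorem 2]{Ro}, and distinct closed
orbits of a reductive group are separated by invariant functions \cite[Ch.~1, \S2]{GIT}.
\item An element of $\W$ which fixes each member of a set of weights is a product of reflections with the same
property \cite[Theorem 1.12]{Hu}.
\end{enumerate}

\bpoint{Symmetric and nonsymmetric forms}\label{sec:symmetric}
Since $\rho-w^{-1}\rho$ is the sum of the roots in $\Phi_w$, the equation $\mu=w(\lambda+\rho)-\rho$ may be
written
\begin{equation}\label{eq:lambda}
\lambda=w^{-1}\mu-\sum_{\alpha\in\Phi_w}\alpha ,
\end{equation}
and likewise for each $\lambda_i$. So if \eqref{eq:partition} holds, $\lambda=\sum\lambda_i$ is equivalent to
$w^{-1}\mu=\sum w_i^{-1}\mu_i$. Put $r=k+1$, $w_r=w_0w$, and $\mu_r=-w_0\mu$. Then $V_{\mu_r}=V_\mu^*$ and
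$\Phi_{w_r}=\Delta^+\setminus\Phi_w$. The two conditions $\lambda=\sum\lambda_i$ and \eqref{eq:partition} are
therefore together equivalent to
\begin{equation}\label{eq:symmetric}
\sum_{i=1}^r w_i^{-1}\mu_i=0\qquad\text{and}\qquad\Delta^+=\bigsqcup_{i=1}^r\Phi_{w_i}.
\end{equation}

\bpoint{Cocycles for the Borel--Weil--Bott theorem}
The theorem states that if $\mu=w(\lambda+\rho)-\rho$ is dominant, then $H^j(X,L_\lambda)$ is $V_\mu^*$ for
$j=\ell(w)$ and is zero for all other $j$ \cite{Bo}. The next two lemmas, due in substance to Bott \cite{Bo} and
Kostant \cite{Ko1}, provide explicit representatives.

\np
Let $\Csh=\KK[G]\otimes\bigwedge^\bullet\fn^*$ be the Chevalley--Eilenberg complex of $\fn$ acting on $\KK[G]$ by
right translation. It is a differential graded algebra, on which $G$ acts by left translation. The torus $T$ acts
by right translation on $\KK[G]$ and by the coadjoint action on $\fn^*$; let $\Csh_\lambda$ be the subcomplex of
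weight $\lambda$.

\tpoint{Lemma}\label{lem:complex}
The cohomology of $\Csh_\lambda$ is $H^\bullet(X,L_\lambda)$ as a $G$-module, and multiplication in $\Csh$ induces
the cup product.

\bpf
Let $p\colon G\to X$ be the projection, so that $\Csh$ is the space of global sections of the sheaf of
differential graded algebras $p_*\Osh_G\otimes\bigwedge^\bullet\fn^*$. Over a small affine open set $O\subseteq X$
we have $p^{-1}(O)\cong O\times T\times U$, and the complex is $\KK[O\times T]$ tensored with the de Rham complex
of the affine space $U$. It is thus exact in positive degrees. In degree zero its cocycles of weight $\lambda$
are the functions with $f(gb)=\lambda(b)f(g)$ for $b\in B$, that is, the sections of $L_\lambda$. So the summand of
weight $\lambda$ is a resolution of $L_\lambda$. Its terms are acyclic, because $p$ and $G$ are affine. Finally, a
pairing of resolutions which extends the product $L_\lambda\otimes L_{\lambda'}\to L_{\lambda+\lambda'}$ induces
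the cup product \cite[II.6.6]{Go}.
\epf

\noindent
Let $\{e^\alpha\}_{\alpha\in\Delta^+}$ be the basis of $\fn^*$ dual to a basis of root vectors, and put
$e_w=\bigwedge_{\alpha\in\Phi_w}e^\alpha$, the factors being taken in any fixed order.

\tpoint{Lemma}\label{lem:cocycles}
Suppose that $\mu=w(\lambda+\rho)-\rho$ is dominant, and let $x\in V_\mu$ be a nonzero vector of weight
$w^{-1}\mu$. The $V_\mu^*$-isotypic part of $\Csh_\lambda$ consists of the cochains
$$\xi(gx)\otimes e_w,\qquad \xi\in V_\mu^*,$$
and these are cocycles. A cocycle in $\Csh_\lambda$ is a coboundary if and only if its $V_\mu^*$-isotypic
component is zero.

\bpf
By Peter--Weyl the isotypic part is $V_\mu^*$ tensored with the $\lambda$-weight space of
$V_\mu\otimes\bigwedge^\bullet\fn^*$. The character of the latter module, with all weights shifted by $\rho$, is
$$\operatorname{Ch}(V_\mu)\prod_{\alpha\in\Delta^+}\bigl(\exp(\alpha/2)+\exp(-\alpha/2)\bigr).$$
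This is $\W$-invariant, and its highest weight $\mu+\rho$ occurs once. Hence so does
$\lambda+\rho=w^{-1}(\mu+\rho)$. The weight space is therefore a line, and by \eqref{eq:lambda} it is spanned by
$x\otimes e_w$. The isotypic part is thus a direct summand of the complex concentrated in a single degree. The
other isotypic parts are exact, by Lemma \ref{lem:complex} and the Borel--Weil--Bott theorem.
\epf

\bpoint{Orbits of torus fixed points}
We need one more observation of Kostant \cite{Ko2}; the proof below appears in \cite{MPR}.

\tpoint{Lemma}\label{lem:closed}
In an affine $G$-variety $Y$, the $G$-orbit of a $T$-fixed point $y$ is closed.

\bpf
The orbit $By=Uy$ is closed, so $\{(gB,z) : g^{-1}z\in By\}$ is closed in $X\times Y$. Its projection to $Y$ is
$Gy$, and $X$ is complete.
\epf

\section{Invariants at a product of extremal vectors}\label{sec:invariants}

\bpoint{The spaces $R_m$}\label{sec:Rm}
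Fix dominant weights $\mu_1,\ldots,\mu_r$ and elements $w_1,\ldots,w_r\in\W$ such that the weights
$\nu_i=w_i^{-1}\mu_i$ satisfy $\nu_1+\cdots+\nu_r=0$. Let $v_i\in V_{\mu_i}$ be a nonzero vector of weight
$\nu_i$; it is a highest weight vector for $B_i=w_i^{-1}Bw_i$. The tensor
$$v=v_1\otimes\cdots\otimes v_r\in V=V_{\mu_1}\otimes\cdots\otimes V_{\mu_r}$$
is fixed by $T$. For $m\geq0$ let $R_m$ be the space of regular functions $f$ on $G^r$ such that
\begin{equation}\label{eq:Rm}
f(gg_1b_1,\ldots,gg_rb_r)=\nu_1(b_1)^m\cdots\nu_r(b_r)^m\,f(g_1,\ldots,g_r)
\qquad(g\in G,\ b_i\in B_i).
\end{equation}
By Peter--Weyl, $R_m$ is the space of $G$-invariant linear forms on $V_{m\mu_1}\otimes\cdots\otimes V_{m\mu_r}$.
In particular $R_1$ consists of the functions $\xi(g_1v_1\otimes\cdots\otimes g_rv_r)$ with $\xi\in(V^*)^G$, and
the value of such a function at the identity $1\in G^r$ is $\xi(v)$.

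\bpoint{Existence in large degrees}

\tpoint{Lemma}\label{lem:exist}
For every sufficiently large $m$ there is $f\in R_m$ with $f(1)=1$.

\bpf
We first show that $gv=cv$, with $g\in G$ and $c\in\KK^\times$, forces $c=1$. Both $T$ and $gTg^{-1}$ are maximal
tori of the stabilizer of $v$. After multiplying $g$ on the left by an element of this stabilizer we may thus
assume that $g$ normalizes $T$. Each $gv_i$ is proportional to $v_i$, so the image of $g$ in $\W$ fixes every
$\nu_i$. It is therefore a product of reflections in roots $\alpha$ orthogonal to all the $\nu_i$. For such a root,
$\nu_i\pm\alpha$ is longer than $\mu_i$ and so is not a weight of $V_{\mu_i}$; hence the root subgroups of
$\pm\alpha$ fix $v$. Since $g$ lies in the group generated by these subgroups and $T$, we get $c=1$.

\np
Now let $D$ be the set of degrees of the homogeneous $G$-invariant polynomials on $V$ which do not vanish at $v$.
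It is closed under addition. Suppose that all its elements were divisible by some $a\geq2$, and let $c$ be a
primitive $a$-th root of unity. Then no invariant polynomial would separate $v$ from $cv$. But the orbits of these
points are distinct by the first paragraph, and closed by Lemma \ref{lem:closed}, a contradiction. So $D$ has
greatest common divisor $1$, and it contains every large integer $m$. For such an $m$ choose an invariant $F$ of
degree $m$ with $F(v)=1$, and take $f(g_1,\ldots,g_r)=F(g_1v_1\otimes\cdots\otimes g_rv_r)$.
\epf

\bpoint{Uniqueness}

\tpoint{Lemma}\label{lem:unique}
If $\Phi_{w_1},\ldots,\Phi_{w_r}$ are pairwise disjoint, then $\dim R_m\leq1$ for all $m$.

\bpf
Let $f\in R_m$ satisfy $f(1)=0$; we show that $f=0$. As $\sum\nu_i=0$, equation \eqref{eq:Rm} makes $f$ invariant
under simultaneous conjugation by $T$. A suitable one-parameter subgroup of $T$ contracts $U^-$ to the identity,
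so $f$ vanishes on $(U^-)^r$. By \eqref{eq:Rm} it then vanishes on the image of
$$G\times(U^-)^r\times B_1\times\cdots\times B_r\longrightarrow G^r,\qquad
\bigl(g,(u_i),(b_i)\bigr)\longmapsto(gu_ib_i)_i .$$
It suffices to see that this map is dominant. The image of its differential at the identity is the sum of the
diagonal copy of $\fg$ and of $\bigoplus_i(\fn^-+\fb_i)$. The only root spaces missing from $\fn^-+\fb_i$ are the
$\fg^\alpha$ with $\alpha\in\Phi_{w_i}$. By disjointness, an element $x$ of such a root space lies in $\fb_j$ for
all $j\neq i$. Subtracting these entries from $(x,\ldots,x)$ leaves $x$ in the $i$-th place and zero elsewhere.
So the differential is surjective.
\epf

\bpoint{Descent to degree one}

\tpoint{Proposition}\label{prop:key}
Suppose that $\dim R_m\leq1$ for all large $m$. Then there is a $G$-invariant linear form on $V$ which is nonzero
at $v$, and $\dim R_m=1$ for all $m\geq0$.

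\bpf
For a large $m$, Lemma \ref{lem:exist} gives $f\in R_m$ and $f'\in R_{m+1}$ with $f(1)=f'(1)=1$. The functions
$(f')^m$ and $f^{m+1}$ lie in $R_{m(m+1)}$ and take the value $1$ at the identity, so they are equal. The rational
function $s=f'/f$ therefore satisfies $s^m=f$. Since $G^r$ is smooth and irreducible, $\KK[G^r]$ is integrally
closed, and so $s$ is regular. It satisfies \eqref{eq:Rm} with exponent $1$, and $s(1)=1$. This is the required
linear form. Finally, each $R_j$ contains $s^j$, and multiplication by powers of $s$ embeds it in the spaces of
larger degree.
\epf

\bpoint{Relation with existing results}
The bound in Lemma \ref{lem:unique} is known. Dimitrov and Roth derive it from the torus weights at a fixed point
of their resolution \cite[Lemma 3.8.1]{DR1}, and the surjectivity of the differential is the transversality
underlying Belkale and Kumar's Levi-movability \cite{BK}. That an invariant of {\em some} positive degree is
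nonzero at $v$ is also well known; see \cite{DR1,MPR}, and compare the results up to scaling in \cite{Ts}.
Conjugacy of maximal tori is used as in Lemma \ref{lem:exist} in \cite{Re}, for stabilizers of points of $X^3$.

\np
The idea of reaching degree one by taking a root on a normal variety comes from the proof of the PRV conjecture
by Montagard, Pasquier, and Ressayre \cite{MPR}. They take the root on an orbit closure in $X\times X$. For this
they need theorems of Kumar or Brion, saying that the closure is normal and that sections extend from it.
Here Lemma \ref{lem:exist} supplies two consecutive degrees and Lemma \ref{lem:unique} holds on all of $G^r$, so
the root is taken on a smooth variety and nothing has to be extended. Sam and Snowden \cite[\S4]{SS} make a
similar use of normality for rings of invariants with one-dimensional graded pieces.

\section{Proof of Theorem I and a corollary}\label{sec:thmI}

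\bpoint{Setup for the proof}
We return to \eqref{eq:cup}; this subsection and the next follow Tsanov \cite{Ts}. For $i\leq k$ let
$v_i\in V_{\mu_i}$ be a nonzero vector of weight $w_i^{-1}\mu_i$. Put
$$v'=v_1\otimes\cdots\otimes v_k\in V'=V_{\mu_1}\otimes\cdots\otimes V_{\mu_k},$$
and let $v''$ be the $V_\mu$-isotypic component of $v'$. By Lemmas \ref{lem:complex} and \ref{lem:cocycles}, the
cup product sends $\xi\in(V')^*$ to the class of $\xi(gv')\otimes e_{w_1}\wedge\cdots\wedge e_{w_k}$. The
$V_\mu^*$-isotypic component of this cocycle is
\begin{equation}\label{eq:product}
\xi(gv'')\otimes e_{w_1}\wedge\cdots\wedge e_{w_k}.
\end{equation}
By Lemma \ref{lem:cocycles} again, \eqref{eq:cup} is surjective if and only if \eqref{eq:product} is nonzero for
some $\xi$.

\bpoint{Proof that \eqref{eq:partition} is necessary}
Every $V_\mu^*$-isotypic cochain in $\Csh_\lambda$ is a function times $e_w$. If \eqref{eq:product} is nonzero,
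then $e_{w_1}\wedge\cdots\wedge e_{w_k}$ is a nonzero multiple of $e_w$, which is \eqref{eq:partition}. \qed

\bpoint{Proof that \eqref{eq:partition} is sufficient}
Under \eqref{eq:partition} the exterior product in \eqref{eq:product} is $\pm e_w$, so we need only show that
$v''\neq0$. With the notation of \S\ref{sec:symmetric}, the conditions \eqref{eq:symmetric} hold.
Lemma \ref{lem:unique} and Proposition \ref{prop:key} give an invariant linear form on $V'\otimes V_\mu^*$ which
is nonzero at $v'\otimes v_r$. The corresponding $G$-homomorphism $V'\to V_\mu$ does not kill $v'$, so
$v''\neq0$. This proves Theorem I. \qed

\np
In view of \S\ref{sec:symmetric}, the theorem has the following consequence.

\tpoint{Corollary}\label{cor:cohomological}
Put $r=k+1$ and $\mu_r=-w_0\mu$. Then $V_\mu$ is a cohomological component of
$V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}$ if and only if \eqref{eq:symmetric} has a solution
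$w_1,\ldots,w_r\in\W$.

\section{Cohomological components and proof of Theorem II}

\bpoint{Proof of Theorem II({\em a})}
With $\mu_r=-w_0\mu$, the module $V_\mu$ is a generalized PRV component exactly when there are weights
$\nu_i=w_i^{-1}\mu_i$ with $\nu_1+\cdots+\nu_r=0$. We are then in the situation of \S\ref{sec:Rm}, and $\dim R_m$
is the multiplicity of $V_{m\mu}$ in $V_{m\mu_1}\otimes\cdots\otimes V_{m\mu_k}$. Part ({\em a}) therefore follows
from Corollary \ref{cor:cohomological}, Lemma \ref{lem:unique}, and Proposition \ref{prop:key}. \qed

\bpoint{Two criteria}
For the converse we follow \cite[\S6]{DR1} in passing to the normal space of a closed orbit. Neither the
multiplicities nor \eqref{eq:symmetric} depend on the ground field, so from now on $\KK=\CC$. Fix
$\nu_1,\ldots,\nu_r$ as above, and define a linear map
$$\phi(\alpha)=\bigl(\kappa(\alpha,\nu_1),\ldots,\kappa(\alpha,\nu_r)\bigr).$$
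The entries of $\phi(\alpha)$ add up to zero, so one of them is negative unless all vanish. Set
$$\Delta_0=\{\alpha\in\Delta:\phi(\alpha)=0\},\qquad
\Ssh=\{\alpha\in\Delta:\phi(\alpha)\text{ has at least two negative entries}\}.$$
By a {\em relation} in $\Ssh$ we mean an equation $\sum c_j\alpha_j=0$ with at least one term, in which the
$\alpha_j\in\Ssh$ are distinct and the $c_j$ are positive.

\tpoint{Lemma}\label{lem:relation}
$V_\mu$ is a cohomological component if and only if, for some choice of $\nu_i\in\W\mu_i$ with sum zero, there is
no relation in $\Ssh$.

\bpf
A positive root $\alpha$ with $\kappa(\alpha,w_i^{-1}\mu_i)<0$ belongs to $\Phi_{w_i}$. So a solution of
\eqref{eq:symmetric} has $\Ssh\subseteq\Delta^-$, and there is no relation.

\np
Conversely, if there is no relation then $0$ is not in the convex hull of $\Ssh$, and some $\tau$ in the real span
of the weights has $\kappa(\alpha,\tau)<0$ for all $\alpha\in\Ssh$. The Weyl group of $\Delta_0$ fixes each $\nu_i$
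and hence preserves $\Ssh$; averaging over it makes $\tau$ orthogonal to $\Delta_0$. After adding a small generic
combination of the $\nu_i$, no other root is orthogonal to $\tau$. Applying one element of $\W$ to $\tau$ and to
all the $\nu_i$, we may assume that $\tau$ is dominant. Then $\Ssh\subseteq\Delta^-$, so the sets
$\Psi_i=\{\alpha\in\Delta^+:\kappa(\alpha,\nu_i)<0\}$ partition $\Delta^+\setminus\Delta_0$.
For small $\epsilon>0$ choose $w_1,\ldots,w_r$ anew, as the elements of $\W$ which carry the regular vectors
$$\nu_1+\epsilon\rho,\quad\ldots,\quad\nu_{r-1}+\epsilon\rho,\quad\nu_r+\epsilon\tau-\epsilon^2\rho$$
into the dominant chamber. Then $w_i\nu_i=\mu_i$ for all $i$, while $\Phi_{w_i}=\Psi_i$ for $i<r$ and
$\Phi_{w_r}=\Psi_r\sqcup(\Delta_0\cap\Delta^+)$. This solves \eqref{eq:symmetric}.
\epf

\noindent
Let $P_i$ be the stabilizer of the line $\CC v_i$; its roots are the $\alpha$ with $\kappa(\alpha,\nu_i)\geq0$.
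Let $q$ be the base point of $M=G/P_1\times\cdots\times G/P_r$. The identity component $H$ of the stabilizer $G_q$
contains $T$ and has root system $\Delta_0$, and it is reductive. It acts on the normal space
$\Nsh=T_qM/T_q(Gq)$. A root $\alpha\notin\Delta_0$ occurs once in $T_q(Gq)$, and it occurs in $T_qM$ once for each
negative entry of $\phi(\alpha)$. Hence the set of weights of $\Nsh$ is $\Ssh$.

\tpoint{Lemma}\label{lem:slice}
$V_\mu$ has stable multiplicity one if and only if $\CC[\Nsh]^H=\CC$.

\bpf
By Borel--Weil, $R_m=H^0(M,L^m)^G$ for an ample line bundle $L$. Choose $m>0$ and $f\in R_m$ as in
Lemma \ref{lem:exist}. The set $Y\subseteq M$ where $f\neq0$ is a smooth affine $G$-variety containing $q$, and
$Gq$ is closed in it by Lemma \ref{lem:closed}. In this situation Luna's slice theorem \cite{Lu} says that
$Y\quot G$, at the image of $q$, is \'etale locally isomorphic to $\Nsh\quot G_q$ at the origin. These irreducible
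varieties therefore have the same dimension, and so $\CC[\Nsh]^H=\CC$ if and only if $\CC[Y]^G=\CC$.

\np
Now $\CC[Y]^G=\bigcup_j f^{-j}R_{jm}$, which is $\CC$ if and only if $\dim R_{jm}=1$ for all $j$. Every $R_l$
embeds in some $R_{jm}$, by multiplication with an element provided by Lemma \ref{lem:exist}. By
Proposition \ref{prop:key} the condition is thus equivalent to stable multiplicity one.
\epf

\bpoint{Proof of Theorem II({\em b})}
By the two lemmas it suffices to show that a relation $\sum c_j\alpha_j=0$ in $\Ssh$ produces a nonconstant
$H$-invariant polynomial on $\Nsh$.

\np
We first arrange that no difference $\alpha_j-\alpha_l$ lies in $\Delta_0$. In case ({\em i}) the set $\Delta_0$
is empty. In case ({\em ii}), the terms belonging to one irreducible component of $\Delta$ already form a relation,
so we work in that component, with its usual coordinates $\vep_a$, and extend $\phi$ linearly to their span.
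Define a linear projection $\pi$ as follows. In type $A$, put $\pi(\vep_a)=\vep_b$, where $b$ is the least index
with $\phi(\vep_a)=\phi(\vep_b)$. In types $B$ and $C$, put $\pi(\vep_a)=0$ if $\phi(\vep_a)=0$; otherwise put
$\pi(\vep_a)=\pm\vep_b$, where $b$ is the least index with $\phi(\vep_a)=\pm\phi(\vep_b)$ and the signs agree.
Then $\phi\circ\pi=\phi$, the map $\pi$ kills $\Delta_0$, and it sends each root to zero or to a positive multiple
of a root. Applying $\pi$ to the relation and collecting terms therefore gives a relation in $\Ssh$ whose roots
lie in the image of $\pi$. Their differences also lie in that image, which does not meet $\Delta_0$.

\np
We finish with an argument of Dadok and Kac \cite{DK}. Give $\Nsh$ a Hermitian inner product invariant under a
maximal compact subgroup of $H$ which contains that of $T$, so that distinct weight spaces are orthogonal. Let
$x=\sum x_j$, where $x_j$ has weight $\alpha_j$ and $\|x_j\|^2=c_j$. For $y\in\ft$ we have
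$\langle yx,x\rangle=\sum c_j\alpha_j(y)=0$. For $y\in\fg^\beta$ with $\beta\in\Delta_0$ we have
$\langle yx,x\rangle=0$ by the condition on differences. Thus $x$ is orthogonal to $\fh x$, and by the theorem of
Kempf and Ness \cite{KN} this implies that $Hx$ is closed. Since $x\neq0$, some invariant polynomial separates $x$
from $0$. \qed

\bpoint{Proof of Theorem II({\em c})}\label{sec:example}
Let $G$ have type $D_n$ with $n\geq5$, and let $k=2$. In the orthonormal basis $\vep_1,\ldots,\vep_n$ take
$$\nu_1=(3,1,\ldots,1),\quad \nu_2=\tfrac32(-1,1,1,-1,\ldots,-1),\quad \nu_3=\tfrac12(-3,-5,-5,1,\ldots,1).$$
These weights add up to zero. Let $\mu_1$, $\mu_2$, and $\mu$ be the dominant conjugates of $\nu_1$, $\nu_2$, and
$-\nu_3$; for $n=5$ they are the weights in the statement. Then $V_\mu$ is a generalized PRV component of
$V_{\mu_1}\otimes V_{\mu_2}$. With $a\in\{2,3\}$ and distinct $b,b'\geq4$, the set $\Delta_0$ consists of
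$\pm(\vep_2-\vep_3)$ and the $\vep_b-\vep_{b'}$. Up to sign, the remaining roots are listed below.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c|}
\hline
\alpha&\phi(\alpha)&\alpha&\phi(\alpha)\\
\hline
\vep_a-\vep_1&(-2,3,-1)&\vep_1+\vep_a&(4,0,-4)\\
-\vep_2-\vep_3&(-2,-3,5)&\vep_1-\vep_b&(2,0,-2)\\
\vep_1+\vep_b&(4,-3,-1)&\vep_a+\vep_b&(2,0,-2)\\
-\vep_b-\vep_{b'}&(-2,3,-1)&\vep_a-\vep_b&(0,3,-3)\\
\hline
\end{array}
$$
So $\Ssh$ consists of the roots in the left half of the table, and each occurs once in $\Nsh$.

\np
{\em $V_\mu$ has stable multiplicity one.} The subgroup $\operatorname{SL}_2\subseteq H$ with roots
$\pm(\vep_2-\vep_3)$ acts by its standard representation on the plane in $\Nsh$ with weights $\vep_2-\vep_1$ and
$\vep_3-\vep_1$, and trivially on the other weight spaces. It has a dense orbit in that plane, so an $H$-invariant
polynomial does not involve the two corresponding coordinates. All other weights of $\Nsh$ pair positively with
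$(2,-1,\ldots,-1)$, so $T$-invariance forces the polynomial to be constant. Lemma \ref{lem:slice} now applies.

\np
{\em $V_\mu$ is not cohomological.} In $\Ssh$ we have the relation
$$(\vep_2-\vep_1)+(\vep_3-\vep_1)+(-\vep_2-\vep_3)+(\vep_1+\vep_4)+(\vep_1+\vep_5)+(-\vep_4-\vep_5)=0 .$$
By Lemma \ref{lem:relation} it remains to check that any triple $\nu_i'\in\W\nu_i$ with sum zero is carried to
$(\nu_1,\nu_2,\nu_3)$ by a single element of $\W$. We may assume that $\nu_1'=\nu_1$. The coordinates of $\nu_2'$
are $\pm\frac32$. Those of $\nu_1+\nu_2'=-\nu_3'$ have absolute value at most $\frac52$, with equality exactly
twice. Hence the first coordinate of $\nu_2'$ is negative, and exactly two of the others are positive.
A permutation of the last $n-1$ coordinates fixes $\nu_1$ and takes $\nu_2'$ to $\nu_2$. \qed

\bpoint{Comments}\label{sec:comments}

\np
{\bf 1.} The argument of \S\ref{sec:example} is unchanged if all three weights are multiplied by a positive
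integer. In particular it gives counterexamples for $\operatorname{SO}_{2n}$ as well as for the spin group.

\np
{\bf 2.} In \cite{DR1} the classical case of the converse rests on Theorem A.1, which in the present notation says
that for classical $G$ there is no relation in $\Ssh$ when $\bigoplus_{\alpha\in\Ssh}\fg^\alpha$ has no nonconstant
$H$-invariant polynomial. The module $\Nsh$ of \S\ref{sec:example} contradicts this in type $D$. The proof given
there embeds a tensor product of irreducible summands in the symmetric algebra, a step which requires the
summands to be distinct. In our relation two of them are used twice. The example equally contradicts the type $D$
case of the main theorem of \cite{DR2}, and the implication from the first to the second condition of
\cite[Theorem 1]{Re}, which asserts the converse for all $G$. None of this affects Theorem I.

\begin{thebibliography}{MPR}

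\bibitem[BK]{BK} P.~Belkale and S.~Kumar, {\em Eigenvalue problem and a new product in cohomology of flag
varieties}, Invent. Math. {\bf 166} (2006), 185--228.

\bibitem[Bo]{Bo} R.~Bott, {\em Homogeneous vector bundles}, Ann. of Math. (2) {\bf 66} (1957), 203--248.

\bibitem[DK]{DK} J.~Dadok and V.~Kac, {\em Polar representations}, J. Algebra {\bf 92} (1985), 504--524.

\bibitem[DR1]{DR1} I.~Dimitrov and M.~Roth, {\em Cup products of line bundles on homogeneous varieties and
generalized PRV components of multiplicity one}, arXiv:0909.2280; Algebra Number Theory {\bf 11} (2017), 767--815.
Statements and numbering are quoted from the 2009 arXiv version.

\bibitem[DR2]{DR2} I.~Dimitrov and M.~Roth, {\em Positive systems of Kostant roots}, arXiv:1612.02851.

\bibitem[Go]{Go} R.~Godement, {\em Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\em Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

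\bibitem[KN]{KN} G.~Kempf and L.~Ness, {\em The length of vectors in representation spaces}, Algebraic geometry
(Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[Ko1]{Ko1} B.~Kostant, {\em Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem[Ko2]{Ko2} B.~Kostant, {\em Lie group representations on polynomial rings}, Amer. J. Math. {\bf 85}
(1963), 327--404.

\bibitem[Ku]{Ku} S.~Kumar, {\em Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math.
{\bf 93} (1988), 117--130.

\bibitem[Lu]{Lu} D.~Luna, {\em Slices \'etales}, Bull. Soc. Math. France, M\'emoire {\bf 33} (1973), 81--105.

\bibitem[Ma]{Ma} O.~Mathieu, {\em Construction d'un groupe de Kac--Moody et applications}, Compositio Math.
{\bf 69} (1989), 37--60.

\bibitem[MPR]{MPR} P.-L.~Montagard, B.~Pasquier, and N.~Ressayre, {\em Two generalizations of the PRV conjecture},
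Compositio Math. {\bf 147} (2011), 1321--1336; arXiv:1004.2119.

\bibitem[MFK]{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan, {\em Geometric invariant theory}, third edition,
Springer, 1994.

\bibitem[Re]{Re} N.~Ressayre, {\em Eigencones and the PRV conjecture}, preprint, arXiv:0910.0697.

\bibitem[Ro]{Ro} M.~Rosenlicht, {\em On quotient varieties and the affine embedding of certain homogeneous
spaces}, Trans. Amer. Math. Soc. {\bf 101} (1961), 211--223.

\bibitem[SS]{SS} S.~V.~Sam and A.~Snowden, {\em Proof of Stembridge's conjecture on stability of Kronecker
coefficients}, J. Algebraic Combin. {\bf 43} (2016), 1--10; arXiv:1501.00333.

\bibitem[Ts]{Ts} V.~V.~Tsanov, {\em Embeddings of semisimple complex Lie groups and cohomological components of
modules}, J. Algebra {\bf 373} (2013), 1--29; arXiv:1005.4225.

\end{thebibliography}

\end{document}
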